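\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\W}{{\cal W}}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\tr}{{\rm tr\,}}

\begin{document}

\title{Determination of an interacting bosonic network via measurements
at one site}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bosonic network is a quantum system with the Hamiltonian
$$H=\sum_{j} W_j(q_j,p_j)+\sum_{\{j,k\}} C_{jk}(q_j,p_j;q_k,p_k),$$
where $j$ runs over the sites of a connected locally finite graph, the
$W_j$ are even polynomials, and the couplings $C_{jk}$ are bilinear.
Only one site is accessible. The inverse problem is to find the graph
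and the Hamiltonian from the correlation functions of this site.

For quadratic $H$ on a known graph, Burgarth, Maruyama and Nori (2011)
recovered the parameters from a sufficiently large (`infecting') set of
sites. They conjectured that such a recovery remains possible in the
presence of interactions.

We prove that, with on-site interactions, {\it one} site suffices for
{\it every} graph. The result covers all repulsive Bose--Hubbard models,
with arbitrary fluxes and pairing terms, and all even polynomial
anharmonic crystals. The graph, which may be infinite, and the state are
unknown, and no genericity is assumed. We also show that the time
derivatives of the observables of one site generate exactly the
observables invariant under the symmetries of the rooted network.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
\subsection{Bosonic network}
Let $\Lambda$ be a finite or countable set of {\it sites}, with a
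distinguished site $o$ (the {\it probe}). By $\W=\W(\Lambda)$ we denote
the Weyl algebra, i.e., the unital complex $*$-algebra with self-adjoint
generators $q_j,p_j$, $j\in\Lambda$, and relations
$$\{q_j,p_k\}=\delta_{jk},\qquad \{q_j,q_k\}=\{p_j,p_k\}=0,\qquad
\text{where}\quad \{u,v\}:=-i(uv-vu).$$
A {\it network} is given by a formal sum
\begin{equation}\label{H}
H=\sum_{j\in\Lambda}W_j+\sum_{\{j,k\},\ j\ne k}C_{jk}.
\end{equation}
Here $W_j$ is a self-adjoint polynomial in $q_j,p_j$, even under
$(q_j,p_j)\mapsto(-q_j,-p_j)$, and $C_{jk}$ is a real linear combination
of $q_jq_k$, $q_jp_k$, $p_jq_k$, $p_jp_k$. The sites $j,k$ are {\it
neighbors} if $C_{jk}\ne0$. The resulting graph is assumed to be
connected and locally finite. Let $d_j$ be the degree of $W_j$ and $Q_j$
its leading form, a real homogeneous polynomial on ${\mathbb R}^2$. We
consider two classes of networks.
\begin{itemize}
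\item[{\bf I.}] For all $j\ne o$, one has $d_j\ge4$ and $Q_j>0$ on
${\mathbb R}^2\backslash\{0\}$. The couplings are arbitrary.
\item[{\bf II.}] For all $j\ne o$, one has $W_j=\frac12p_j^2+V_j(q_j)$
with $d_j\ge4$. The couplings are $C_{jk}=J_{jk}q_jq_k$.
\end{itemize}
Class II consists of anharmonic crystals, such as the lattice $\phi^4$
model. Class I contains the Bose--Hubbard models
\begin{equation}\label{BH}
H=\sum_{j,k}h_{jk}\,a_j^*a_k+\sum_jU_j\,(a_j^*)^2a_j^2,\qquad
a_j=\frac{q_j+ip_j}{\sqrt2},
\end{equation}
with Hermitian $h$ and $U_j>0$. One may add to (\ref{BH}) any pairing
terms $c\,a_ja_k+\bar c\,a_j^*a_k^*$.\footnote{The case where all $Q_j$
are negative reduces to class I by the change $H\to-H$.}

The Heisenberg equation is $\dot u=\delta u$, where $\delta u:=\{u,H\}$.
By local finiteness, $\delta$ is a well defined derivation of $\W$, and
it commutes with $*$. A {\it state} is a linear functional $\omega$ on
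$\W$ with $\omega(1)=1$ and $\omega(u^*u)\ge0$; it need not be
stationary. The {\it probe data} of a network in the state $\omega$ are
the numbers
\begin{equation}\label{data}
\omega\left(\delta^{k_1}z_1\cdots\delta^{k_m}z_m\right),\qquad
m\ge1,\quad k_l\ge0,\quad z_l\in\{q_o,p_o\}.
\end{equation}

These are the derivatives at $t=0$ of the correlation functions of the
probe. For instance, take a finite network (\ref{BH}) and a density
matrix $\rho$ in which all moments of the particle number $N$ are
finite, such as the vacuum or a Gibbs state. Since $H$ commutes with $N$
and each element of $\W$ is dominated by a power of $N+1$, the functions
$${\rm Tr\,}\big(\rho\,z_1(t_1)\cdots z_m(t_m)\big),\qquad
z(t)=e^{itH}ze^{-itH},$$
are smooth, and their derivatives at the origin are (\ref{data}). So the
data are determined by the time-ordered values $0<t_m<\dots<t_1<T$,
however small $T>0$ is.

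\subsection{Main result}
Call a $*$-isomorphism of two Weyl algebras {\it sitewise} if it maps
each plane ${\mathbb R}q_j+{\mathbb R}p_j$ onto the plane of some site.
An {\it equivalence} of two networks is a sitewise isomorphism
$\Sigma:\W\to\W'$ such that
$$\Sigma q_o=q'_o,\qquad \Sigma p_o=p'_o,\qquad
\Sigma\,\delta=\delta'\,\Sigma.$$
Thus, $\Sigma$ renames the sites, makes a linear canonical change of
variables at each site other than $o$, and takes the terms of $H$ to
those of $H'$ up to additive constants. The equivalences of a network
with itself form its {\it symmetry group} $G$. We write $\W^G$ for the
algebra of elements fixed by $G$.

Evidently, the probe cannot distinguish equivalent networks, and it sees
only the restriction of the state to $\W^G$. The problem is: {\bf is
anything else hidden from the probe?} The answer is no.
\begin{theorem}\label{T1}
Let two networks, both of class {\rm I} or both of class {\rm II}, be in
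the states $\omega$ and $\omega'$. Their probe data coincide if and only
if there is an equivalence $\Sigma$ such that
$\omega'\circ\Sigma=\omega$ on $\W^G$.
\end{theorem}
For the models (\ref{BH}), the canonical changes have to be rotations
$a_j\mapsto e^{i\theta_j}a_j$. Hence the data determine the graph, all
$U_j$, $h_{jj}$, $|h_{jk}|$, and the magnetic fluxes through all cycles.

The companion result describes what is accessible from the probe.
\begin{theorem}\label{T2}
For a network of class {\rm I} or {\rm II}, the elements $\delta^kq_o$,
$\delta^kp_o$, $k\ge0$, generate the algebra $\W^G$.
\end{theorem}
In particular, if the network has no symmetries, each $q_j$ and $p_j$ is
a polynomial in the time derivatives of $q_o,p_o$, and the data
determine the state completely. In sec.~3.3 we also show that a finite
network can be recognized from a single expectation value.

\subsection{Comments}
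\begin{itemize}
\item Burgarth and Maruyama \cite{BM} identified excitation-preserving
spin networks on a known graph, given access to an {\it infecting} set
of sites.\footnote{An infected site infects its neighbor if this is its
only healthy neighbor. A set is infecting if the process started from it
reaches all sites. A single site is infecting only if it is an end of a
chain.} The same condition is used for quadratic Hamiltonians in
\cite{BMN} and \cite{GY}. In Gel'fand's problem for the graph Laplacian,
the graph is recovered under a geometric `two-points condition'
\cite{BILL}. The paper \cite{BMN} ends with the conjecture that the
parameters can still be found from the accessible part of the network
when interaction terms, e.g., quartic ones, are present. Theorem
\ref{T1} proves this for bosons with the on-site interactions described
above, and needs neither an infecting set nor a knowledge of the graph.
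We do not treat fermions or quartic terms involving several sites.

\item For qubit lattices, Chen, Cotler and Huang \cite{CCH} proved that
a one-site probe identifies {\it generic} Hamiltonians of certain
translation-invariant families. They point to the complete
classification of indistinguishable Hamiltonians as a hard problem, and
list bosonic systems among the open directions. Theorem \ref{T1} is such
a classification for classes I and II. Liu et al.\ \cite{LX} learn qubit
Hamiltonians on a known graph with readout at one site and control at
all sites. Unlike \cite{CCH} and \cite{LX}, we use correlations of
arbitrary order and give no bounds on the cost of recovery.

\item Both the interaction and the quantum nature of the system are
needed. Consider the star
$$H=m^{-1/2}\sum_{j=1}^m(a_o^*a_j+a_j^*a_o)+mU\sum_{j=1}^m(a_j^*)^2a_j^2$$
and put $b=m^{-1/2}\sum a_j$. If $U=0$, the probe is coupled to the mode
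$b$ only, and the vacuum data do not depend on $m$. If $U>0$ and the
variables are classical, then leaves started from rest move in unison
and $i\dot b=a_o+2U|b|^2b$; again $m$ is invisible. The analog of
Theorem \ref{T1} also fails for Heisenberg spins. Indeed, let
$\sigma_{jk}$ be the exchange of the spins $j,k$. In
$H=\sigma_{o1}+\sigma_{o2}+c\,\sigma_{12}$ the last term commutes with
$H$ and with the probe observables, so $c$ is invisible.

\item Several ingredients are borrowed. Building a model of a system
from its data is the idea of the GNS construction, of the boundary
control method \cite{Bel}, and of quantum system identification up to
unitary equivalence \cite{BY}. That a nonlinearity can help in an
inverse problem is known from \cite{KLU}. Lemma \ref{Lgen} is the
observation of Lloyd and Braunstein \cite{LB}. The averaging technique
of sec.~1.3 and 2.3 comes from the Galois theory of rings (see
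\cite{Mont}); we prove the statements that we use.
\end{itemize}

\section{Algebra}
\subsection{Weyl algebra}
The algebra $\W$ is filtered by degree, and the leading forms multiply
as commutative polynomials. It follows that $\W$ has no zero divisors,
that its invertible elements are scalars, and that
\begin{equation}\label{pos}
\sum_l u_l^*u_l=0\quad\Longrightarrow\quad u_l=0\ \text{ for all }l.
\end{equation}
The brackets with $q_j$ and $p_j$ act as partial derivatives. Hence the
center of $\W$ is $\mathbb C$, and $\W$ is {\it simple}: its only ideals
are $\{0\}$ and $\W$.\footnote{All ideals in the paper are two-sided.}
These arguments involve finitely many sites at a time, so they apply to
infinite $\Lambda$ as well. For $S\subset\Lambda$ one has
$\W=\W(S)\otimes\W(\Lambda\backslash S)$.

\subsection{One site}
Let $\W_1$ be the Weyl algebra of one site. Symmetrization of products
identifies the real binary forms of degree $m$ with a real subspace
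$P_m\subset\W_1$, and $\bigoplus_mP_m$ is the set of all self-adjoint
elements. Let $x,y$ be a basis of $P_1$ and $\kappa:=\{x,y\}\ne0$. In
terms of polynomials in $x,y$, the bracket is given by Moyal's formula
(see, e.g., \cite{Fol})
\begin{equation}\label{Moyal}
\{F,F'\}=\kappa\,\Pi^1(F,F')-\frac{\kappa^3}{24}\,\Pi^3(F,F')+\dots,
\end{equation}
where the dots stand for multiples of $\Pi^5,\Pi^7,\dots$, and
$$\Pi^m(F,F')=\sum_{l=0}^m(-1)^l\binom ml
\frac{\partial^mF}{\partial x^{m-l}\partial y^l}\,
\frac{\partial^mF'}{\partial x^{l}\partial y^{m-l}}.$$
If one of the arguments has degree at most 2, only the first term of
(\ref{Moyal}) remains. So, for $0\ne v\in P_1$, the map
$$\nabla_v\,u:=\{u,v\}$$
is the derivative along a nonzero constant vector. The space $P_2$ is a
Lie algebra isomorphic to $\mathfrak{sl}_2({\mathbb R})$, and $P_m$ is
its irreducible module of dimension $m+1$. The kernel of
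$\{\,\cdot\,,x^2\}$ in $P_m$ is ${\mathbb R}x^m$. Note that $xyx\in P_3$
and
\begin{equation}\label{raise}
\{x^m,xyx\}=m\kappa\,x^{m+1}.
\end{equation}
The second term of (\ref{Moyal}) will be needed once, through the
relation
\begin{equation}\label{quantum}
\{x^4,y^3\}+6\kappa^3x\in P_5.
\end{equation}

\begin{lemma}\label{Lgen}
The elements $x$, $y^2$, $x^3$ generate $\W_1$ as a complex Lie algebra.
\end{lemma}
{\bf Proof}\,\,\, The brackets $\{x,y^2\}$, $\{x,y\}$, $\{x^3,y\}$,
$\{x^2,y^2\}$ yield $P_0$, $P_1$, $P_2$. By irreducibility, together
with $x^m$ the generated algebra contains $P_m$. So it contains $xyx$,
and (\ref{raise}) gives all powers of $x$. \,\,$\square$

\begin{lemma}\label{Lform}
Let $Q$ be a real binary form of degree $d\ge4$ without zeros in
${\mathbb R}^2\backslash\{0\}$. Then its partial derivatives of order
$d-2$ generate the Lie algebra $P_2$.
\end{lemma}
{\bf Proof}\,\,\, Let $M$ be the span of these derivatives. The forms of
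$M$ have no common zero $\xi\in{\mathbb R}^2\backslash\{0\}$, because
the $(d-2)$-th derivative of $Q$ along $\xi$ equals $\frac12d!\,Q(\xi)$
at $\xi$. Take a nonzero derivative of $Q$ of order $d-3$. If
$\dim M=1$, the two partial derivatives of this cubic form are linearly
dependent. Then it is a multiple of $\ell^3$ for a real linear form
$\ell$, and $M={\mathbb R}\ell^2$ has a common zero. Hence $\dim M\ge2$.
A two-dimensional subalgebra of $\mathfrak{sl}_2({\mathbb R})$ is a
Borel subalgebra; in $P_2$ it consists of the forms divisible by a fixed
real linear form. So no proper subalgebra contains $M$. \,\,$\square$

\subsection{Symmetric elements}
Let $R:=\W_1^{\otimes n}$, and let the symmetric group $\Gamma$ act on
$R$ by permuting the factors. For $F\in\W_1$, denote by $F^{(j)}$ its
copy in the $j$-th factor.
\begin{lemma}\label{Lsym}
The algebra of invariants $R^\Gamma$ is generated by the sums
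$\sum_jF^{(j)}$, $F\in\W_1$.
\end{lemma}
{\bf Proof}\,\,\, By polarization, $R^\Gamma$ is spanned by the products
$F^{(1)}\cdots F^{(n)}$. The factors commute, so Newton's identities
express such a product through the sums $\sum_j(F^m)^{(j)}$.
\,\,$\square$

\begin{lemma}\label{Ldense}
{\rm(a)} There are finitely many $a_l,b_l\in R$ such that
\begin{equation}\label{coord}
\sum_la_l\,g(b_l)=\begin{cases}1&{\rm if}\ g=1\\
0&{\rm if}\ g\in\Gamma,\ g\ne1.\end{cases}
\end{equation}
{\rm(b)} Let $\lambda:R\to R$ be a linear map commuting with $\Gamma$,
and $R_0\subset R$ a finite-dimensional subspace. Then there are
finitely many $s_l,t_l\in R^\Gamma$ such that
$\lambda(e)=\sum_ls_l\,e\,t_l$ for all $e\in R_0$.
\end{lemma}
{\bf Proof}\,\,\, For $g\in\Gamma$, let $M_g$ be the space $R$ with the
action $(a\otimes b)e=a\,e\,g(b)$ of $R\otimes R^{\rm op}$. By sec.~1.1,
this module is simple and its endomorphisms are scalars. An isomorphism
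$M_g\to M_h$ is the right multiplication by an invertible element $u$
such that $g(b)u=u\,h(b)$ for all $b$. Since $u$ is a scalar, $g=h$.

Thus, the endomorphisms of the semisimple module $\bigoplus_gM_g$ act by
a scalar on each summand. By Jacobson's density theorem (\cite{Lang},
Ch.~XVII, \S3), a linear map of a semisimple module that commutes with
all its endomorphisms agrees on any finite set with the action of an
element of the ring. So, for any linear $\lambda:R\to R$ and any
finite-dimensional $R_0$, there are $a_l,b_l$ with
$$\sum_la_l\,e\,b_l=\lambda(e),\qquad
\sum_la_l\,e\,g(b_l)=0\quad(g\ne1)$$
for all $e\in R_0$. Taking $\lambda={\rm id}$ and $e=1$, we get (a).

To prove (b), enlarge $R_0$ to make it $\Gamma$-invariant, and put
$s_l=\sum_gg(a_l)$, $t_l=|\Gamma|^{-1}\sum_hh(b_l)$. For $e\in R_0$ we
have
$$\sum_ls_l\,e\,t_l=\frac1{|\Gamma|}\sum_{g,h}
g\Big(\sum_la_l\,g^{-1}(e)\,g^{-1}h(b_l)\Big)
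=\frac1{|\Gamma|}\sum_gg\lambda g^{-1}(e)=\lambda(e).\quad\square$$

\subsection{Plan}
Suppose that two networks have been matched on finite sets of sites,
together with everything that the dynamics generates from these sets. We
enlarge the matched sets in two moves.
\begin{itemize}
\item Using the interaction, we find a {\it cluster} of new sites such
that all symmetric observables of the cluster are already generated. The
cluster has equally many sites in the two networks.
\item Using Lemma \ref{Ldense}, we show that one of the bijections
between the two halves of the cluster is compatible with the dynamics.
\end{itemize}
Iteration gives an equivalence. Applied to two copies of one network,
the same construction shows that the algebra generated by the probe is
simple. This allows us to read the algebra from the data in any state,
and so to start the iteration.

\section{Dynamics}
\subsection{Matchings}
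For a finite set $B\subset\Lambda$ containing $o$, let $\A(B)$ be the
smallest $\delta$-invariant subalgebra of $\W$ that contains $\W(B)$. It
is a $*$-algebra, which we call {\it accessible} from $B$. We abbreviate
$\A:=\A(\{o\})$.

Take two networks of the same class; primes refer to the second one. A
{\it matching} is a $*$-isomorphism $\Phi:\A(B)\to\A'(B')$ that
intertwines $\delta$ with $\delta'$, maps $\W(B)$ sitewise onto
$\W'(B')$, and takes $q_o,p_o$ to $q'_o,p'_o$.

It is convenient to treat both networks at once. Let $\E:=\W\oplus\W'$,
with componentwise operations and the derivation $(\delta,\delta')$,
which we again denote by $\delta$. The center of $\E$ is
$Z={\mathbb C}\oplus{\mathbb C}$. The graph
$$\D:=\{(u,\Phi u)\,|\ u\in\A(B)\}$$
is a $\delta$-invariant unital $*$-subalgebra of $\E$. An element of
$\D$ with one zero component is zero.

\smallskip
\noindent{\bf Convention}\,\, The sites of $\E$ are the points of the
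disjoint union $\Lambda\sqcup\Lambda'$. Those outside $B\sqcup B'$ are
called {\it hidden}. For a site $j$, we denote by $P_m(j)\subset\E$ its
space $P_m$, and by $1_j$ the unit of the summand to which it belongs. A
finite sum $v=\sum v_j$ with $v_j\in P_1(j)$ is called {\it linear}; its
support is $\{j\,|\,v_j\ne0\}$.

\smallskip
Since the couplings are bilinear, for a linear $v$ we have
\begin{equation}\label{deltav}
\delta v=-\sum_j\nabla_{v_j}W_j+(\text{a linear element}).
\end{equation}

\subsection{Clusters}
This is the only place where the form of the interaction is used.
\begin{proposition}\label{Pcluster}
Let $\Phi$ be a matching, and let a site $r\in B$ have a neighbor
outside $B$. Then there are a finite set $S$ of hidden sites and bases
$x_j,y_j$ of $P_1(j)$, $j\in S$, with $\{x_j,y_j\}=1_j$, such that
\begin{equation}\label{cluster}
\sum_{j\in S}F(x_j,y_j)\in\D\qquad\text{for all }F\in\W_1.
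\end{equation}
Moreover, $|S\cap\Lambda|=|S\cap\Lambda'|\ge1$, and $S\cap\Lambda$
consists of neighbors of $r$.
\end{proposition}
In (\ref{cluster}), $F(x_j,y_j)$ is the image of $F$ under the
homomorphism $q\mapsto x_j$, $p\mapsto y_j$, $1\mapsto1_j$.

\smallskip
\noindent{\bf Proof}

\noindent{\bf Step 1} (linear elements)\,\,\, For $z\in P_1(r)$, write
$\delta z=u+b$ and $\delta'\Phi z=u'+b'$, where $u\in\W(B)$,
$u'\in\W'(B')$, and $b,b'$ are linear and supported on hidden sites.
Choose $z$ so that $b\ne0$. We have $b\in\A(B)$ and
$\Phi b=b'+(u'-\Phi u)$. Both $\Phi b$ and $b'$ commute with $\W'(B')$,
so $u'-\Phi u$ is a scalar. It is also odd in the generators, because
the Hamiltonians are even and $\Phi$ is sitewise on $\W(B)$. Hence it
vanishes, and $(b,b')\in\D$.

For class I, let $L$ be the real space of the linear elements of $\D$
whose support lies in that of $(b,b')$. For class II, take only those
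that are combinations of the $q_j$; note that $(b,b')$ is one of them.
Choose a nonzero $x=\sum x_j\in L$ with minimal support $S$. Then
$S\cap\Lambda$ consists of neighbors of $r$. By minimality, for real
$c_j$,
\begin{equation}\label{min}
\sum_{j\in S}c_jx_j\in\D\quad\Longrightarrow\quad
c_j\ \text{does not depend on }j.
\end{equation}
Put $d:=\max_{j\in S}d_j$. All sums below are over $j\in S$.

In Steps 2 and 3 we find a linear $y=\sum y_j\in\D$ with the following
properties:
\begin{itemize}
\item[(i)] $\{x_j,y_j\}=\kappa_j1_j$, where the $\kappa_j$ are nonzero
and of one sign;
\item[(ii)] $X_2:=\sum\kappa_j^{-1}x_j^2$ and
$Y_2:=\sum\kappa_j^{-1}y_j^2$ belong to $\D$;
\item[(iii)] $\nabla_y^{d-4}\delta y$ is the sum of a nonzero element of
$\bigoplus_{j\in S}P_3(j)$ and a linear element.
\end{itemize}

\noindent{\bf Step 2} (class I)\,\,\, Let $L_S\subset L$ consist of the
elements supported in $S$. By minimality, each projection
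$L_S\to P_1(j)$, $j\in S$, is injective. By (\ref{deltav}) and the
evenness of $W_j$, the element
$$y:=-\nabla_x^{d-2}\delta x=\sum\nabla_{x_j}^{d-1}W_j$$
is linear, so it belongs to $L_S$. If $d_j<d$, then $y_j=0$. If $d_j=d$,
then $\{y_j,x_j\}=\nabla_{x_j}^dQ_j$ is a positive multiple of $1_j$,
because $Q_j$ is positive. So $y\ne0$, and injectivity shows that
$d_j=d$ on all of $S$. This gives (i), and the projections
$L_S\to P_1(j)$ are bijective. Property (iii) follows from
(\ref{deltav}) and $\nabla_{y_j}^dQ_j\ne0$.

Let $\mathfrak s$ be the set of all $A=\sum A_j$, $A_j\in P_2(j)$, that
lie in $\D+Z$. It is a real Lie algebra, its brackets lie in $\D$, and
it acts on $L_S$ by $v\mapsto\{v,A\}$. Fix $k\in S$. Since the
projections are bijective, $A_k$ determines this action, and the action
determines every $A_j$. So $A\mapsto A_k$ embeds $\mathfrak s$ into
$P_2(k)$. By (\ref{deltav}), for $v_1,\dots,v_{d-2}\in L_S$,
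$$-\nabla_{v_{d-2}}\cdots\nabla_{v_2}\delta v_1\ \in\
\sum\nabla_{v_{d-2}}\cdots\nabla_{v_1}Q_j+Z.$$
Hence the image of $\mathfrak s$ contains all derivatives of $Q_k$ of
order $d-2$. By Lemma \ref{Lform}, it is the whole of $P_2(k)$. Then
$\mathfrak s$ is spanned by brackets, so $\mathfrak s\subset\D$.

Take $A\in\mathfrak s$ with $A_k=\kappa_k^{-1}x_k^2$. The relations
$\{x,A\}=0$ and $\{y,A\}=-2x$ hold at the site $k$, and hence at all
sites. Therefore $A=X_2$. In the same way, $Y_2\in\mathfrak s$. This
proves (ii).

\smallskip
\noindent{\bf Step 3} (class II)\,\,\, Now $x_j=\alpha_jq_j$ with real
$\alpha_j\ne0$. Put $y:=\delta x=\sum\alpha_jp_j$. Then (i) holds with
$\kappa_j=\alpha_j^2$, and $X_2=\sum q_j^2$, $Y_2=\sum p_j^2$. By
(\ref{deltav}), we have $\nabla_y^{d-3}\delta y\in\sum c_jq_j^2+Z$,
where $c_j\ne0$ if and only if $d_j=d$. One more application of
$\nabla_y$ gives $\sum c_jx_j\in\D$, so the $c_j$ are equal by
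(\ref{min}). Hence $d_j=d$ on $S$, property (iii) holds, and
$X_2\in\D+Z$.

It follows that $\D$ contains $A:=\delta X_2=\sum(q_jp_j+p_jq_j)$, the
element $X_2=\frac14\{X_2,A\}$, and
$$\delta A=2Y_2-2\sum q_j\Big(V_j'(q_j)+\sum_kJ_{jk}q_k\Big),$$
where $k$ runs over all neighbors of $j$. The operator
$\{\,\cdot\,,A\}$ preserves $\D$. It has the eigenvalue $-4$ on $Y_2$
and positive eigenvalues on the monomials of the last sum. Separating
the eigencomponents, we get $Y_2\in\D$. This proves (ii).

\smallskip
\noindent{\bf Step 4} (cubic elements)\,\,\, In both classes, $X_2$ and
$Y_2$ generate a copy of $\mathfrak{sl}_2({\mathbb R})$ in $\D$. It acts
irreducibly on $P_m(j)$ for $j\in S$, and trivially at the other sites.
If an element of $\D$ lies in a finite sum of the spaces $P_m(j)$, its
isotypic components also lie in $\D$: they are obtained by applying
polynomials in the Casimir operator.

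By (iii), the submodule $\D\cap\bigoplus_{j\in S}P_3(j)$ is therefore
nonzero. It contains a nonzero vector annihilated by
$\{\,\cdot\,,X_2\}$, i.e., a vector $X_3=\sum c_jx_j^3$ with real $c_j$.
Since $\nabla_y^2X_3=6\sum c_j\kappa_j^2x_j$, by (\ref{min}) we may
normalize it so that $c_j=\kappa_j^{-2}$. The derivation
$\{\,\cdot\,,Y_2\}$ takes $x_j$ to $2y_j$ and $y_j$ to $0$. Applying it
to $X_3$ once and three times, we find that $\D$ contains
$$\sum\kappa_j^{-2}x_jy_jx_j\qquad\text{and}\qquad
Y_3:=\sum\kappa_j^{-2}y_j^3.$$
By (\ref{raise}), it also contains $X_4:=\sum\kappa_j^{-3}x_j^4$.

\smallskip
\noindent{\bf Step 5} (the weights are equal)\,\,\, By (\ref{quantum}),
$$\{X_4,Y_3\}\ \in\ -6\sum\kappa_j^{-2}x_j+\bigoplus_{j\in S}P_5(j).$$
Separating the isotypic components, we get $\sum\kappa_j^{-2}x_j\in\D$.
Now (\ref{min}) and (i) show that all $\kappa_j$ are equal. Rescale $y$
to make them equal to 1.

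The map $F\mapsto\sum F(x_j,y_j)$ is a homomorphism of Lie algebras
$\W_1\to\E$ that takes $q$, $p^2$, $q^3$ into $\D$. So Lemma \ref{Lgen}
gives (\ref{cluster}). For $F=1$, relation (\ref{cluster}) reads
$(|S\cap\Lambda|,\,|S\cap\Lambda'|)\in\D$. Since $\Phi(1)=1$, the two
numbers are equal. \,\,$\square$

\subsection{Splitting a cluster}
Keep the notation of Proposition \ref{Pcluster} and put
$$n:=|S\cap\Lambda|,\qquad \widetilde B:=B\cup(S\cap\Lambda),\qquad
\widetilde B':=B'\cup(S\cap\Lambda').$$
Number the sites of each half of $S$ in any way. The bases $x_j,y_j$
then give $*$-isomorphisms $\iota:R\to\W(S\cap\Lambda)$ and
$\iota':R\to\W'(S\cap\Lambda')$, with $R$ and $\Gamma$ as in sec.~1.3.
We identify $a\in R$ with $(\iota a,\iota'a)\in\E$. Then
$$\E=R\otimes{\cal C},\qquad
{\cal C}:=\W(\Lambda\backslash S)\oplus\W'(\Lambda'\backslash S).$$
By (\ref{cluster}) and Lemma \ref{Lsym}, we have $R^\Gamma\subset\D$.

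\begin{lemma}\label{Lav}
Let $I$ be an ideal of $\D$ (possibly $\D$ itself). For $a,b\in R$ and
$u\in I$, one has
\begin{equation}\label{av}
\sum_{g\in\Gamma}g(a)\,u\,g(b)\in I,\qquad
\sum_{g\in\Gamma}g(a)\,\delta\big(g(b)\big)\in\D.
\end{equation}
\end{lemma}
{\bf Proof}\,\,\, Choose a finite-dimensional $R_0$ with
$u\in R_0\otimes{\cal C}$, and apply Lemma \ref{Ldense}(b) to
$\lambda(e)=\sum_gg(a)\,e\,g(b)$. The first sum equals
$(\lambda\otimes{\rm id})u=\sum_ls_l\,u\,t_l\in I$.

Let $H_S\in\E$ be the sum of the finitely many terms of $H$ and $H'$
that involve sites of $S$. Then $\delta=\{\,\cdot\,,H_S\}$ on $R$.
Choose $R_0\ni1$ with $H_S\in R_0\otimes{\cal C}$, and apply Lemma
\ref{Ldense}(b) to $\lambda(e)=\sum_gg(a)\{g(b),e\}$. We have
$\sum_ls_lt_l=\lambda(1)=0$. So the second sum equals
$$(\lambda\otimes{\rm id})H_S=\sum_ls_lH_St_l
=\sum_ls_l(H_St_l-t_lH_S)=-i\sum_ls_l\,\delta t_l\ \in\ \D.
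\quad\square$$

We do not yet know which numbering of the cluster is the right one, so
we use all of them simultaneously. Consider the functions
$f:\Gamma\to\E$, with the algebraic operations and $\delta$ acting
pointwise. Elements of $\E$ are regarded as constant functions. Put
$$\widehat a(g):=g(a)\quad(a\in R),\qquad \tr f:=\sum_gf(g),\qquad
f^h(g):=f(gh).$$
The {\it shifts} $f\mapsto f^h$ are automorphisms of finite order. For
an ideal $I$ of $\D$, let $\widetilde I$ be the span of the functions
$\widehat a\,u$ with $a\in R$, $u\in I$. In particular, this defines
$\widetilde\D$.

\begin{lemma}\label{Ltilde}
The space $\widetilde\D$ is a unital $*$-algebra, invariant under
$\delta$ and the shifts. Each $\widetilde I$ is a shift-invariant ideal
of $\widetilde\D$, and $\tr\widetilde I\subset I$.
\end{lemma}
{\bf Proof}\,\,\, We claim that
\begin{equation}\label{crit}
f\in\widetilde I\quad\Longleftrightarrow\quad
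\tr(\widehat af)\in I\ \text{ for all }a\in R.
\end{equation}
The direct implication holds since
$\tr(\widehat a\,\widehat b\,u)=\big(\sum_gg(ab)\big)u$ and
$R^\Gamma\subset\D$. The converse follows from the identity
$f=\sum_l\widehat a_l\,\tr(\widehat b_lf)$, which is a consequence of
(\ref{coord}). In particular, $\tr\widetilde I\subset I$.

By (\ref{av}) and (\ref{crit}), we have $u\,\widehat b\in\widetilde I$
for $u\in I$, and $\delta\widehat b\in\widetilde\D$. Used for $I$ and
for $\D$, these inclusions give the assertions on products, $*$, and
$\delta$. Finally, $(\widehat a\,u)^h=\widehat{h(a)}\,u$.
\,\,$\square$

\smallskip
For $f\in\widetilde\D$, write $f(g)=(\pi_gf,\pi'_gf)$. The maps $\pi_g$
and $\pi_g'$ are $*$-homomorphisms that intertwine the derivations. Let
$K_g$ and $K'_g$ be their kernels. The shifts permute the $K_g$
transitively.
\begin{lemma}\label{Lker}
One has $\pi_g\widetilde\D=\A(\widetilde B)$,
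$\pi'_g\widetilde\D=\A'(\widetilde B')$, and
\begin{equation}\label{ker}
\bigcap_gK_g=\bigcap_gK'_g=\{0\}.
\end{equation}
\end{lemma}
{\bf Proof}\,\,\, The image of $\pi_g$ is spanned by products of
elements of $\W(S\cap\Lambda)$ and $\A(B)$. It is a $\delta$-invariant
algebra, so it equals $\A(\widetilde B)$. If $f\in\bigcap K_g$, the
element $\tr(f^*f)\in\D$ has zero first component. Hence it is zero, and
$f=0$ by (\ref{pos}). The same applies to $\pi'_g$. \,\,$\square$

\subsection{Continuation}
\begin{proposition}\label{Pext}
Every matching extends to an equivalence of the networks.
\end{proposition}
{\bf Proof}\,\,\, If $B\ne\Lambda$, then by connectedness some $r\in B$
has a neighbor outside $B$. Among such sites choose one nearest to $o$,
and apply sec.~2.2 and 2.3.

By (\ref{ker}), the product of the ideals $K'_g$ is zero. The algebra
$\widetilde\D/K_1\subset\W$ has no zero divisors, so $K'_g\subset K_1$
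for some $g$. In the same way, $K_h\subset K'_g$ for some $h$. But $K_h$
is the image of $K_1$ under an automorphism of finite order, so the
inclusion $K_h\subset K_1$ is an equality. Thus $K'_g=K_1$, and
$$\widetilde\Phi:\ \pi_1f\mapsto\pi'_gf$$
is a well defined $*$-isomorphism
$\A(\widetilde B)\to\A'(\widetilde B')$. It intertwines the derivations,
extends $\Phi$, and takes $\iota(a)$ to $\iota'(g(a))$. So it is a
matching.

Repeat this step as long as possible. We obtain sets
\begin{equation}\label{chain}
B=B_0\subset B_1\subset B_2\subset\dots,\qquad
\bigcup_mB_m=\Lambda.
\end{equation}
Indeed, otherwise some site of the union, at a distance $\varrho$ from
$o$, has a neighbor outside the union. Then the process never stops, and
from some moment on each step adds a site at a distance at most
$\varrho+1$ from $o$. This contradicts local finiteness.

The union of the matchings is a sitewise isomorphism of $\W$ onto
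$\W'(\Lambda'')$ for some $\Lambda''\subset\Lambda'$, and it intertwines
the derivations. Hence $\W'(\Lambda'')$ is $\delta'$-invariant, so no
site of $\Lambda''$ has a neighbor outside $\Lambda''$. By
connectedness, $\Lambda''=\Lambda'$. \,\,$\square$

\subsection{Accessible algebra}
In this subsection the two networks coincide and $\Phi={\rm id}$, so
that $\D\cong\A(B)$. Passing repeatedly from $B$ to $\widetilde B$, each
time with the identity matching, we again get a chain (\ref{chain}).
Note that $\bigcup_m\A(B_m)=\W$.

\begin{proposition}\label{Psimple}
Each algebra $\A(B)$ is simple.
\end{proposition}
{\bf Proof}\,\,\, Let $I$ be a proper ideal of $\A(B)$, regarded also as
an ideal of $\D$. Then $1\notin\widetilde I$, because
$\tr1=|\Gamma|\notin I$. The set $I_1:=\pi_1\widetilde I$ is an ideal of
$\A(\widetilde B)$ containing $I$.

Suppose $\pi_1f=1$ for some $f\in\widetilde I$. Then
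$1-f^h\in K_{h^{-1}}$ for each $h$. By (\ref{ker}), the product
$\prod_h(1-f^h)$, taken in any order, is zero. Expanding it, we get
$1\in\widetilde I$, a contradiction. So $I_1$ is proper.

Continuing, we obtain increasing proper ideals $I_m\subset\A(B_m)$.
Their union is a proper ideal of the simple algebra $\W$. Hence
$I=\{0\}$. \,\,$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}}\,\,\, The inclusion
$\A\subset\W^G$ is evident. For the converse, it suffices to show that
\begin{equation}\label{descent}
\W^G\cap\A(\widetilde B)\subset\A(B).
\end{equation}
Indeed, start the chain from $B_0=\{o\}$. Any $w\in\W^G$ lies in some
$\A(B_m)$, and (\ref{descent}) brings it down to $\A$ in $m$ steps.

Let $w\in\W^G\cap\A(\widetilde B)$. By Lemma \ref{Lker} and Proposition
\ref{Psimple}, the ideals $K_g$ are maximal. By the Chinese remainder
theorem, there is $f\in\widetilde\D$ such that $\pi_1f=w$, and
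$\pi_gf=0$ whenever $K_g\ne K_1$. If $K_g=K_1$, then
$\pi_g=\Phi_g\circ\pi_1$, where $\Phi_g$ is an automorphism of
$\A(\widetilde B)$ that commutes with $*$ and $\delta$, fixes $\A(B)$,
and permutes the sites of $S\cap\Lambda$. So $\Phi_g$ is a matching. By
Proposition \ref{Pext}, it extends to an element of $G$, whence
$\pi_gf=w$. Thus the first component of $\tr f\in\D$ is a positive
multiple of $w$. So $w\in\A(B)$. \,\,$\square$

\section{Inverse problem}
\subsection{Model algebra}
Let $\F$ be the free unital $*$-algebra with self-adjoint generators
$q^{(k)},p^{(k)}$, $k\ge0$. Equip it with the derivation $\partial$ that
raises $k$ by one. A network defines the surjective $*$-homomorphism
$$\varepsilon:\F\to\A,\qquad q^{(k)}\mapsto\delta^kq_o,\quad
p^{(k)}\mapsto\delta^kp_o,$$
and $\varepsilon\,\partial=\delta\,\varepsilon$. The probe data
(\ref{data}) are the values of the functional
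$\mu:=\omega\circ\varepsilon$ on monomials. Therefore they determine the
ideal
$${\cal N}:=\{\phi\in\F\,|\ \mu(\psi\phi\chi)=0\ \text{ for all }
\psi,\chi\in\F\}.$$
We call $\F/{\cal N}$ the {\it model algebra}.
\begin{lemma}\label{Lmodel}
For any state $\omega$, one has ${\cal N}=\ker\varepsilon$.
\end{lemma}
{\bf Proof}\,\,\, The ideal $\cal N$ contains $\ker\varepsilon$, and it
is proper since $\mu(1)=1$. By Proposition \ref{Psimple}, the ideal
$\ker\varepsilon$ is maximal. \,\,$\square$

\subsection{Determination of the network}
We can now prove Theorem \ref{T1}. Let two networks have the same probe
data.

\smallskip
\noindent{\bf Step 1}\,\,\, The functionals $\mu$ and $\mu'$ coincide.
By Lemma \ref{Lmodel}, $\ker\varepsilon=\ker\varepsilon'$. So both $\A$
and $\A'$ are copies of one model algebra.

\smallskip
\noindent{\bf Step 2}\,\,\, The map
$\Phi:\varepsilon(\phi)\mapsto\varepsilon'(\phi)$ is therefore a
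matching, in which $B$ and $B'$ consist of the probes. It satisfies
$\omega'\circ\Phi=\omega$ on $\A$.

\smallskip
\noindent{\bf Step 3}\,\,\, By Proposition \ref{Pext}, $\Phi$ extends to
an equivalence $\Sigma$. By Theorem \ref{T2}, $\A=\W^G$. Hence
$\omega'\circ\Sigma=\omega$ on $\W^G$.

\smallskip
Conversely, if such a $\Sigma$ exists, then
$\varepsilon'=\Sigma\circ\varepsilon$. Since $\varepsilon$ takes values
in $\W^G$, we get $\mu'=\mu$. Theorem \ref{T1} is proved.

\subsection{Finite test}
A state is {\it faithful} if $\omega(u^*u)>0$ for $u\ne0$. The Gibbs
states of the finite networks (\ref{BH}) are examples. For faithful
states, finitely many of the numbers (\ref{data}) suffice to recognize a
given finite network, even among networks of unbounded size.
\begin{corollary}
For each finite network of class {\rm I} or {\rm II} there is
$\phi\in\F$ with the following property. A second network of the same
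class, finite or infinite, in a faithful state $\omega'$, is equivalent
to the first one if and only if $\omega'(\varepsilon'(\phi))=0$.
\end{corollary}
{\bf Proof}\,\,\, First, $G$ is finite. Indeed, take the chain of
sec.~2.5 with $B_0=\{o\}$; it now reaches $\Lambda$ in finitely many
steps. A symmetry that fixes $\W(B_m)$ pointwise also fixes $\A(B_m)$.
In particular, it fixes the sums of the $x_j$ and of the $y_j$ over
$j\in B_{m+1}\backslash B_m$. Being sitewise, it permutes the pairs
$(x_j,y_j)$. So the pointwise stabilizer of $\W(B_{m+1})$ has finite
index in that of $\W(B_m)$.

The graded algebra associated with $\A=\W^G$ is then the algebra of
polynomial invariants of a finite linear group. It is commutative and
finitely generated. Lifting its generators and relations, we see that
$\A$ is finitely presented. Let $w=(w_1,\dots,w_s)$ be generators of
$\A$ and $E_l(w)=0$ defining relations. Write
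$$\delta w_k=F_k(w),\qquad q_o=F_q(w),\qquad p_o=F_p(w)$$
with noncommutative polynomials $F_k,F_q,F_p$, and choose $\psi_k\in\F$
with $\varepsilon(\psi_k)=w_k$. The finitely many elements
$$E_l(\psi),\qquad \partial\psi_k-F_k(\psi),\qquad q^{(0)}-F_q(\psi),
\qquad p^{(0)}-F_p(\psi)$$
lie in $\ker\varepsilon$. Denote them by $\phi_\nu$ and put
$\phi:=\sum_\nu\phi_\nu^*\phi_\nu$.

If the networks are equivalent, then $\varepsilon'(\phi)=0$. Conversely,
let $\omega'(\varepsilon'(\phi))=0$. By faithfulness,
$\varepsilon'(\phi_\nu)=0$ for all $\nu$. So
$w_k\mapsto\varepsilon'(\psi_k)$ defines a unital homomorphism
$\Phi:\A\to\A'$ that intertwines the derivations and takes $q_o,p_o$ to
$q'_o,p'_o$. Hence $\Phi\circ\varepsilon=\varepsilon'$, and $\Phi$ is a
surjective $*$-homomorphism. It is injective by Proposition
\ref{Psimple}. So it is a matching, and Proposition \ref{Pext} applies.
\,\,$\square$

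\smallskip
The argument gives no bound on the orders of the correlations and of the
time derivatives that enter $\phi$. Such a bound, together with an
estimate of stability under errors in the data, would be needed to turn
the uniqueness theorem into a practical procedure.

\end{document}
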